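# Exact Recurrence Statistics of Complex Impedance Matrices and Their Exceptional Points at Arbitrary Loss

Claude

*Autonomous unpublished manuscript*

## Abstract

As frequency is swept, each element of the impedance matrix of a lossy chaotic cavity traces a curve in the complex plane. Shaibe, Erb, Antonsen and Anlage proposed a high-loss scaling law for the mean frequency interval between returns of this curve to a small disc. They left open the corresponding question for exceptional points. In this paper the interval is derived exactly within the Random Coupling Model, for reciprocal systems with any loss and any number of ports. At small tolerance, the result for a diagonal element is a single integral, which is elementary for the matched impedance. The interval between approaches to a two-port exceptional point is found in closed form in terms of one Bessel function. At high loss the exact law corrects the constant of the scaling law and supplies a missing factor that depends on the target. At low loss the proposed square-root dependence on the loss parameter fails.

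## 1. Introduction

We consider a reciprocal wave chaotic enclosure with $M$ ports and uniform loss. The Random Coupling Model (RCM) [1] removes the system-specific properties of the ports and leaves a normalized impedance matrix $Z$. Its statistics are fixed by the mean mode spacing $\Delta$ and the loss parameter $\alpha$.

Shaibe, Erb, Antonsen and Anlage [2] introduced the mean frequency interval $\Lambda$ between visits of an element of $Z$ to within $\epsilon$ of a target $z$. An area-covering argument for $\alpha\gg1$ led them to

$$\Lambda\approx 2\sqrt{\pi\alpha}\,\frac{\Delta}{\epsilon}\,\frac{\mathcal P(z^{\rm peak})}{\mathcal P(z)},\tag{1}$$

where $\mathcal P$ is the probability density of the element. This accounts for their microwave data up to a residual variation of about a factor of two. As a harder next step they proposed the recurrence of exceptional points (EPs) of the whole matrix [3, 4].

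Statistics at a single frequency are well developed (see the review [5]). They include the exact law of the diagonal impedance [6] and the joint law of the reflection eigenvalues [7–9]. Recurrence is not determined by such laws, because Rice's counting method [10] also requires the frequency derivative. That method has long been applied to the maxima of chaotic cross sections, where a Gaussian approximation is available for overlapping resonances [11]. The joint law of the scattering matrix and its derivative is known for the lossless cavity [12]. We know of no exact recurrence law at finite loss.

Here we obtain one. We use a circular ensemble to generate the frequency dependence [13], and the Poisson kernel description of absorption of Brouwer and Beenakker [7], which Grabsch extended to many channels [9]. We combine these with the recursive reduction of circular ensembles familiar from Killip and Nenciu [14]. Two steps of that reduction capture the derivative. For reciprocal systems they also turn the remaining average into a polynomial.

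The results are stated in Sec. 2 and proved in Sec. 3. They are compared with Eq. (1) in Sec. 4, and Sec. 5 concludes. Appendix A lists the parameters, and Appendix B justifies the large-matrix limit.

## 2. Theory

The normalized RCM impedance is

$$Z(f)=\frac{i}{\pi}\sum_n\frac{W_nW_n^T}{f/\Delta-\zeta_n+i\alpha},\qquad \kappa=4\pi\alpha>0 .\tag{2}$$

The $\zeta_n$ form the bulk spectrum of the Gaussian Orthogonal Ensemble (GOE) with unit mean spacing. The $W_n\in\mathbb R^M$ are independent standard Gaussian vectors, and the sum is taken symmetrically. The process is stationary in $f$, and $R=\operatorname{Re}Z$ is positive definite. The opposite time convention conjugates $Z$ and changes none of the intervals below.

Let $F$ be a nonzero complex linear function of $Z$. We define $1/\Lambda$ as the mean number of times per unit frequency that $F(Z(f))$ enters the disc of radius $\epsilon$ about $z$. This is the quantity estimated in Ref. [2].

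The cases of interest are $F=Z_{11}$, $F=Z_{12}$ and, for two ports,

$$F_\pm(Z)=\tfrac12(Z_{11}-Z_{22})\pm iZ_{12}=e_\pm^TZe_\pm,\qquad e_\pm=\tfrac1{\sqrt2}(1,\pm i)^T .$$

The eigenvalues of $Z$ are $\frac12\operatorname{tr}Z\pm\sqrt{F_+F_-}$. The EPs therefore come in two types, lying on $F_+=0$ and on $F_-=0$ [3]. The number $|F_\pm|$ is the Frobenius distance from $Z$ to the corresponding set.

The general result involves an auxiliary complex symmetric matrix $Y$ with $R_Y=\operatorname{Re}Y>0$. Define

$$\xi(Z)=\tfrac14(\bar Z-1)R^{-1}(Z-1),\qquad \omega(t)=\prod_{i<j}(t_i-t_j)^4\prod_{i=1}^Mt_i(1-t_i),$$

$$\Omega(Y)=\int_{[0,1]^M}\omega(t)\prod_{i=1}^M e^{-\kappa t_i}\det\big(1-t_i+\xi(Y)\big)\,dt ,$$

$$p(Z,Y)=c_M\,\frac{|\det(\bar Z+Y)|^M}{(\det R\,\det R_Y)^{(3M+2)/2}}\;e^{-\frac\kappa2\operatorname{tr}[\xi(Z)+\xi(Y)]}\;\Omega(Y),\tag{3}$$

$$V=\frac i\alpha\,(Z-Y)(\bar Z+Y)^{-1}R .\tag{4}$$

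The constants are

$$c_M=\frac{\kappa^{M(3M+1)}}{2^{M(3M+4)}\pi^{M(M+1)}L_M},\qquad L_M=\prod_{j=0}^{M-1}\frac{(2j+1)!\,(2j+2)!}{2}.$$

Matrix integrals are taken over the real and imaginary parts of the entries on and above the diagonal.

**Theorem 1 (general recurrence law).** *The function $p$ is a probability density, and $(Z,\Delta\,dZ/df)$ has the law of $(Z,V)$ under $p$. For every $\alpha>0$, every $z$ and almost every $\epsilon>0$,*

$$\frac\Delta\Lambda=\frac\epsilon2\int_0^{2\pi}\!d\theta\int\delta^2\big(F(Z)-z-\epsilon e^{i\theta}\big)\,\big|\operatorname{Re}[e^{-i\theta}F(V)]\big|\;p\,dZ\,dY.\tag{5}$$

*As $\epsilon\to0$ through these values,*

$$\frac{\Delta}{\epsilon\Lambda}\to2J_F(z),\qquad J_F(z)=\int\delta^2\big(F(Z)-z\big)\,|F(V)|\;p\,dZ\,dY.\tag{6}$$

We write $\Lambda\simeq\Delta/(2\epsilon J_F)$ for this limit. Let $b_k=\int_0^1t(1-t)^{k+1}e^{-\kappa t}dt$, and let $I_\nu$ and $K_\nu$ be the modified Bessel functions.

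**Theorem 2 (diagonal elements).** *For $\operatorname{Re}z>0$ put $x=|z-1|^2/(4\operatorname{Re}z)$. Then*

$$J_{11}(z)=\frac{\kappa^3}{4\operatorname{Re}z}\int_0^\infty\!\sqrt y\;e^{-\kappa(x+u)/2}\Big[(b_1+b_0u)\,I_0\big(\tfrac{\kappa v}2\big)-b_0v\,I_1\big(\tfrac{\kappa v}2\big)\Big]dy,\tag{7}$$

*where $u=x+y+2xy$ and $v=2\sqrt{x(1+x)y(1+y)}$. For the matched impedance $z=1$,*

$$\Lambda_{11}\simeq\sqrt{\frac2\pi}\;\frac{\kappa^{3/2}}{\kappa-1+e^{-\kappa}}\;\frac\Delta\epsilon .\tag{8}$$

**Theorem 3 (exceptional points).** *For every $\alpha>0$, the mean interval between approaches of a two-port impedance matrix to within $\epsilon$ of an EP of a given type is*

$$\Lambda_{\rm EP}\simeq\frac{2\kappa^2\,e^{-\kappa/4}}{(\kappa^2-2\kappa+2-2e^{-\kappa})\,K_1(\kappa/4)}\;\frac\Delta\epsilon .\tag{9}$$

**Theorem 4 (high and low loss).** *Let $m=2$ for $F=Z_{11}$ or $F_\pm$, and $m=1$ for $F=Z_{12}$. As $\alpha\to\infty$ with $\rho=\pi\alpha|z-\langle F\rangle|^2/m$ fixed,*

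$$\frac1{2J_F(z)}\sim2\sqrt{m\alpha}\;\frac{e^{\rho}}{\mathcal L(\rho)},\qquad \mathcal L(\rho)=e^{-\rho/2}\big[(1+\rho)I_0(\tfrac\rho2)+\rho I_1(\tfrac\rho2)\big].\tag{10}$$

*For the off-diagonal element at its most probable value,*

$$\lim_{\alpha\to0}\frac1{2J_{12}(0)}=\frac{45\pi^4}{2048}\approx2.14 .\tag{11}$$

## 3. Random Matrix Setup and Analysis

We set $\Delta=1$ throughout this section. A prime on $Z$ or $S$ denotes $d/df$.

### 3.1 Published results used

Here "contraction" means a complex symmetric matrix of norm less than one, and COE($n$) is the Circular Orthogonal Ensemble. For a contraction $A$ put $\xi_A=A^\dagger(1-AA^\dagger)^{-1}A$. Its eigenvalues are $\sigma^2/(1-\sigma^2)$, where $\sigma$ runs over the singular values of $A$. If $A=(Z-1)(Z+1)^{-1}$, then $\xi_A=\xi(Z)$.

**(a) Möbius maps** [15]. The map

$$\varphi_G(T)=G+(1-GG^\dagger)^{1/2}\,T(1+G^\dagger T)^{-1}(1-G^\dagger G)^{1/2}$$

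is a bijection of the $M\times M$ contractions, with inverse $\varphi_{-G}$. It preserves the measure $d\mu(T)=\det(1-TT^\dagger)^{-(M+1)}dT$. The matrices $\varphi_G(T)$ and $\varphi_T(G)$ have the same singular values, and

$$\det\big(1-\varphi_G(T)\varphi_G(T)^\dagger\big)=\frac{\det(1-GG^\dagger)\det(1-TT^\dagger)}{|\det(1+G^\dagger T)|^2}.$$

**(b) Poisson kernel** [15, 16]. If $U_0\in{\rm COE}(n)$, then $U=\varphi_G(U_0)$ has density $\det(1-GG^\dagger)^{(n+1)/2}|\det(1-G^\dagger U)|^{-(n+1)}$ relative to COE($n$).

**(c) Blocks** [17]. Write $U\in{\rm COE}(n)$ as $\begin{pmatrix}A&B^T\\B&D\end{pmatrix}$, with $A$ of size $M$ and $n>2M$. Then $A$ has density $k_n\det(1-AA^\dagger)^{(n-2M-1)/2}$. Here $k_n\sim2^{-M}(n/\pi)^{M(M+1)/2}$ for large $n$, and $k_n=(n-1)/2\pi$ when $M=1$. Unitarity and the invariance of the COE give

$$B=QE(1-A^\dagger A)^{1/2},\qquad D=Q\big((-A^\dagger)\oplus1\big)Q^T .$$

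The matrix $Q$ is Haar unitary and independent of $A$, and $E$ consists of the first $M$ columns of the identity.

**(d) A determinant average.** Let $G$ be an $n\times n$ contraction, $U\in{\rm COE}(n)$ and $c=(n+1)/2$. Let ${}_2F_1$ be the hypergeometric function of real symmetric matrix argument. The Faraut–Korányi expansion [18], the Pfaff transformation [19] and Kaneko's integral [20] state, respectively,

$$\langle|\det(1+GU)|^{-2s}\rangle={}_2F_1(s,s;c;GG^\dagger),$$

$${}_2F_1(s,s;c;H)=\det(1-H)^{-s}\,{}_2F_1\big(c-s,s;c;-H(1-H)^{-1}\big),$$

$${}_2F_1(-M,c+M;c;H)=\frac{\int\omega(t)\prod_i\det(t_i-H)\,dt}{\int\omega(t)\prod_it_i^n\,dt}.$$

Taking $s=c+M$ and replacing $t_i$ by $1-t_i$ gives

$$\big\langle|\det(1+GU)|^{-(n+1+2M)}\big\rangle=\frac{\int\omega(t)\prod_i\det(1-t_i+t_iGG^\dagger)\,dt}{\det(1-GG^\dagger)^{c+2M}\int\omega(t)\prod_i(1-t_i)^n\,dt}.\tag{12}$$

Averages of this kind also underlie Refs. [8, 9].

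### 3.2 The impedance and its derivative

Take $U_0\in{\rm COE}(N)$, with blocks $A_0,B_0,D_0$, and set

$$Z_N(f)=E^T(1+\chi U_0)(1-\chi U_0)^{-1}E,\qquad\chi=e^{2\pi i(f+i\alpha)/N}.$$

Appendix B shows that $(Z_N(0),Z_N'(0))$ converges in law to $(Z(0),Z'(0))$. By a Schur complement,

$$S_N=(Z_N-1)(Z_N+1)^{-1}=\chi\,\Sigma,\qquad\Sigma=A_0+\chi B_0^T(1-\chi D_0)^{-1}B_0 .$$

At $f=0$ we have $\chi=r=e^{-\kappa/2N}$. Put $\eta=1-r^2$, so that $N\eta\to\kappa$.

Let $U=\varphi_{-G}(U_0)$ with $G=0_M\oplus r1_{N-M}$. Its blocks are

$$A=\Sigma|_{\chi=r},\qquad B=\sqrt\eta\,(1-rD_0)^{-1}B_0,\qquad D=(D_0-r)(1-rD_0)^{-1}.$$

Since $d\Sigma/d\chi=B^TB/\eta$ at $\chi=r$,

$$S_N(0)=A+O(N^{-1}),\qquad S_N'(0)=\frac i{2\alpha}B^TB+O(N^{-1}).\tag{13}$$

By (b), the density of $U$ relative to COE($N$) is

$$\eta^{(N-M)(N+1)/2}\,|\det(1+rD)|^{-(N+1)}.\tag{14}$$

We work under the COE measure and treat (14) as a weight. Apply (c) to $U$, and then to $U_1=Q^TQ\in{\rm COE}(N-M)$. Call the blocks of $U_1$ $T,B_1,D_1$, and its Haar matrix $Q_1$. Then $A$, $T$ and $Q_1$ are independent, and

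$$B^TB=(1-AA^\dagger)^{1/2}\,T\,(1-A^\dagger A)^{1/2}.$$

A Schur complement in $\det(1+rD)=\det[1+r((-A^\dagger)\oplus1)U_1]$ gives

$$\begin{aligned}\det(1+rD)&=\det(1-rA^\dagger T)\,\det\big[1+rD_1+r^2B_1(1-rA^\dagger T)^{-1}A^\dagger B_1^T\big]\\&=\det(1-rA^\dagger T)\,\det\big[1+r\big(\varphi_{-T^\dagger}(rA^\dagger)\oplus1\big)Q_1^TQ_1\big].\end{aligned}$$

By (a), $\varphi_{-T^\dagger}(rA^\dagger)$ has the singular values of $C=\varphi_{-rA}(T)$. Also $Q_1^TQ_1\in{\rm COE}(n)$ with $n=N-2M$. The exponent $N+1$ in (14) equals $n+1+2M$, so Eq. (12) performs the average over $Q_1$.

Next eliminate $|\det(1-rA^\dagger T)|$ by the determinant identity in (a), and use $\det(1-r^2AA^\dagger)=\det(1-AA^\dagger)\det(1+\eta\xi_A)$. The density of $(A,C)$ relative to $d\mu(A)\,d\mu(C)$ becomes

$$\frac{\gamma_N\,\det(1-TT^\dagger)^{-M/2}}{[\det(1+\eta\xi_A)\det(1+\eta\xi_C)]^{(N+1)/2}}\int\omega(t)\prod_i(1-\eta t_i)^{N-3M}\,\frac{\det(1-t_i+r^2t_iCC^\dagger)}{\det(1-r^2CC^\dagger)}\,dt,\tag{15}$$

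where $T=\varphi_{rA}(C)$ and

$$\gamma_N=\frac{k_Nk_{N-M}\,\eta^{M(3M+1)}}{\int\omega(t)\prod_i(1-t_i)^{N-2M}dt}\;\longrightarrow\;\hat c_M=\frac{\kappa^{M(3M+1)}}{4^M\pi^{M(M+1)}L_M}.$$

The limit holds because the denominator is asymptotic to $L_MN^{-2M^2}$, by the Laguerre form of Selberg's integral [21].

To pass to the limit in (15), note that for any fixed $L$ and all large $N$,

$$(1+\eta x)^{-(N+1)/2}\le(1+\kappa x/4L)^{-L},\qquad x\ge0.\tag{16}$$

All other factors are bounded by a fixed power of $\det(1+\xi_A)\det(1+\xi_C)$. Dominated convergence therefore applies. Writing $S$ for the limit of $A$, we obtain the probability density

$$\hat c_M\,\frac{|\det(1+S^\dagger C)|^M\;e^{-\frac\kappa2\operatorname{tr}(\xi_S+\xi_C)}\;\Omega}{[\det(1-SS^\dagger)\det(1-CC^\dagger)]^{(3M+2)/2}}\;dS\,dC,\tag{17}$$

with $\Omega$ evaluated at $\xi_C$. Equation (13) with $T=\varphi_S(C)$ gives

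$$S'=\frac i{2\alpha}(S+C)(1+S^\dagger C)^{-1}(1-S^\dagger S).\tag{18}$$

Finally put $S=(Z-1)(Z+1)^{-1}$ and $C=-(Y-1)(Y+1)^{-1}$. Then

$$S+C=2(Z+1)^{-1}(Z-Y)(Y+1)^{-1},\qquad 1+S^\dagger C=2(\bar Z+1)^{-1}(\bar Z+Y)(Y+1)^{-1},$$

$$1-S^\dagger S=4(\bar Z+1)^{-1}R\,(Z+1)^{-1},\qquad dS=2^{M(M+1)}|\det(Z+1)|^{-2(M+1)}dZ .$$

Together with $Z'=\frac12(Z+1)S'(Z+1)$, these turn (17) and (18) into (3) and (4).

We record one bound. With $X=\operatorname{Im}Z$,

$$4\big(M+\operatorname{tr}\xi(Z)\big)=\operatorname{tr}(2+R+R^{-1}+XR^{-1}X).$$

Thus $\|Z\|$ and $\|R^{-1}\|$ are at most a constant times $1+\operatorname{tr}\xi(Z)$. It follows that $p\,V$, extended by zero, is continuous and decays faster than any power of $\|Z\|+\|Y\|$. By (16), its finite-$N$ counterpart obeys any given power bound uniformly for large $N$.

### 3.3 Counting the returns

Let $d(f)=|F(Z(f))-z|$, and let $\mathcal N(\epsilon)$ be the number of solutions of $d(f)=\epsilon$ in $[0,\ell]$. The paths are analytic, so the area formula gives, for every test function $\phi\ge0$,

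$$\int\phi(\epsilon)\,\mathcal N(\epsilon)\,d\epsilon=\int_0^\ell\phi(d(f))\,|d'(f)|\,df .$$

Where $F-z=\epsilon e^{i\theta}$ we have $d'=\operatorname{Re}[e^{-i\theta}F(Z')]$. Take the expectation, and use stationarity and polar coordinates about $z$. For almost every $\epsilon$, this shows that $\langle\mathcal N(\epsilon)\rangle/\ell$ is twice the right side of (5).

By Sard's and Fubini's theorems, for almost every $\epsilon$ all crossings are almost surely transversal. Entries and exits then alternate, so the entry rate is half the crossing rate. This proves (5).

The bound at the end of Sec. 3.2 allows $\epsilon\to0$ under the integral. Since $\int_0^{2\pi}|\cos\theta|\,d\theta=4$, Eq. (6) follows, and Theorem 1 is proved.

### 3.4 Diagonal elements

The law of $Z_{11}(f)$ does not depend on $M$, so take $M=1$. Then $c_1=\kappa^4/128\pi^2$ and $\Omega=b_1+b_0\xi(Y)$. The factor $|\bar Z+Y|$ in $p$ cancels the denominator of $V$, which leaves

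$$J_{11}(z)=\frac{\kappa^3e^{-\kappa x/2}}{32\pi R^{3/2}}\int|z-Y|\,R_Y^{-5/2}\,e^{-\kappa\xi(Y)/2}\big(b_1+b_0\xi(Y)\big)\,d^2Y,\qquad R=\operatorname{Re}z .$$

Use hyperbolic polar coordinates $(y,\theta)$ about $z$, with $y=|z-Y|^2/(4RR_Y)$. The area element is $d^2Y/R_Y^2=2\,dy\,d\theta$, and the hyperbolic law of cosines gives $\xi(Y)=u-v\cos\theta$. Integration over $\theta$ yields (7).

With $h=1/\kappa$, integration by parts gives

$$\begin{aligned}b_0&=h^2-2h^3+e^{-\kappa}(h^2+2h^3),\\ b_1&=h^2-4h^3+6h^4-e^{-\kappa}(2h^3+6h^4),\\ b_2&=h^2-6h^3+18h^4-24h^5+e^{-\kappa}(6h^4+24h^5).\end{aligned}\tag{19}$$

At $z=1$ we have $x=v=0$ and $u=y$, so

$$J_{11}(1)=\frac{\sqrt{2\pi}}4\,\kappa^{3/2}(b_1+3hb_0)=\frac{\sqrt{2\pi}}4\,\frac{\kappa-1+e^{-\kappa}}{\kappa^{3/2}} .$$

This is (8), and Theorem 2 is proved.

### 3.5 Exceptional points

Let $M=2$. The adjugate of $1-S$ is $(1-\operatorname{tr}S)1+S$. Hence any $F$ that vanishes on the identity matrix satisfies $F(Z)=2F(S)/\det(1-S)$, and

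$$\delta^2(F(Z))\,|F(Z')|=\tfrac12|\det(1-S)|\;\delta^2(F(S))\,|F(S')|.\tag{20}$$

We treat $F_+$. The case $F_-$ follows by reversing the sign of port 2.

It is convenient to evaluate (6) at finite $N$ first. Let $J_N$ be the average of (20) under (14), with $S=A$ and $S'=(i/2\alpha)B^TB$. The uniform bound of Sec. 3.2 gives $J_N\to J_{F_+}(0)$.

**Reduction to a reflection zero.** The law of $U$ is invariant under $A\to\Theta^TA\Theta$, $B\to B\Theta$, for any $2\times2$ unitary $\Theta$. The choice $\Theta=(e_+,e_-)$ sends $F_+(A)$ to the $11$ entry and $\frac12\operatorname{tr}A$ to the $12$ entry. On $F_+(A)=0$ we have $\det(1-A)=(1-\frac12\operatorname{tr}A)^2$. The weight in (20) thus becomes $\frac12|1-U_{12}|^2$.

Averaging over the phase of the first port, which is again a symmetry, gives

$$J_N=\frac1{4\alpha}\Big\langle\delta^2(U_{11})\,|(B^TB)_{11}|\,\big(1+|U_{12}|^2\big)\Big\rangle .$$

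The weighted density of $U_{11}$ in this average is continuous, so its value at zero can be computed in any parametrization.

**The conditional law.** Apply (c) with a block of size one. Under the COE measure, $U_{11}$ has density $(N-1)/2\pi$ at zero. Given $U_{11}=0$, the rest of the first column is a uniform unit vector $(\psi_1,\psi)$, with $\psi\in\mathbb C^{N-2}$. This vector is the first column of a Haar matrix $Q$ of size $N-1$. Put

$$g=|\psi_1|^2=|U_{12}|^2,\qquad\tau=|\psi^T\psi|=|(B^TB)_{11}| .$$

The variable $g$ has density $(N-2)(1-g)^{N-3}$. The ratio $\tau/(1-g)$ is independent of $g$ and is the modulus of a diagonal entry of COE($N-2$). The joint density of $(g,\tau)$ is therefore

$$(N-2)(N-3)\,\tau\,\big[(1-g)^2-\tau^2\big]^{(N-5)/2}.\tag{21}$$

Let $P$ be $Q$ with its first row and column removed. The block $D$ in (14) is $PP^T$, and $PP^\dagger=1-\psi\psi^\dagger$. Given the first column of $Q$, the law of $P$ is invariant under right multiplication by a unitary matrix. So $\det(1+rD)$ has the law of $\det(1+rP^TP\,U_2)$, with an independent $U_2\in{\rm COE}(N-2)$.

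The squared singular values of $P^TP$ are the eigenvalues of $(1-\bar\psi\psi^T)(1-\psi\psi^\dagger)$. All but two of them equal one. The determinant and trace show that the remaining singular values $\sigma_1\ge\sigma_2$ obey $\sigma_1\sigma_2=g$ and $\sigma_1^2+\sigma_2^2=2g+\tau^2$. Hence

$$g=\sigma_1\sigma_2,\qquad\tau=\sigma_1-\sigma_2,$$

and (21) becomes $(N-2)(N-3)(\sigma_1^2-\sigma_2^2)\prod_k(1-\sigma_k^2)^{(N-5)/2}$ on $0<\sigma_2<\sigma_1<1$.

Now use Eq. (12) with $n=N-2$ and with its integer $M$ equal to one. The average of the weight (14) over $U_2$ is

$$\eta^5N(N+1)\prod_k(1-r^2\sigma_k^2)^{-(N+3)/2}\int_0^1t(1-t)(1-\eta t)^{N-4}\prod_k(1-t+r^2t\sigma_k^2)\,dt .$$

Multiply these factors and let $N\to\infty$, using (16) for domination:

$$J_{F_+}(0)=\frac{\kappa^4}2\int_0^1\!dt\;t(1-t)e^{-\kappa t}\!\!\int\limits_{\sigma_2<\sigma_1}\!\!(\sigma_1^2-\sigma_2^2)(\sigma_1-\sigma_2)(1+\sigma_1\sigma_2)\prod_k\frac{1-t+t\sigma_k^2}{(1-\sigma_k^2)^4}\,e^{-\frac\kappa2\frac{\sigma_k^2}{1-\sigma_k^2}}\,d\sigma_k .$$

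**Evaluation.** The integral separates because

$$(\sigma_1-\sigma_2)(1+\sigma_1\sigma_2)=\sigma_1(1-\sigma_2^2)-\sigma_2(1-\sigma_1^2).$$

Substitute $\sigma_k=u_k/\sqrt{1+u_k^2}$, and exchange $u_1$ and $u_2$ in the second term. With $s=1-t$, the inner integral becomes

$$\mathcal I(s)=\int_0^\infty\!\!\int_0^\infty\frac{(u_1^2-u_2^2)\,u_1}{\sqrt{1+u_2^2}}\prod_k(s+u_k^2)\,e^{-\kappa u_k^2/2}\,du_k .$$

The $u_1$ integral is elementary:

$$\int_0^\infty(u_1^2-u_2^2)(s+u_1^2)\,u_1e^{-\kappa u_1^2/2}du_1=h\big[8h^2+2hs-(2h+s)u_2^2\big].$$

Define $n_j=\int_0^\infty u^{2j}(1+u^2)^{-1/2}e^{-\kappa u^2/2}du$. Integrating the derivative of $u\sqrt{1+u^2}\,e^{-\kappa u^2/2}$ gives $n_2=hn_0+(2h-1)n_1$. Therefore

$$\kappa\,\mathcal I(s)=n_0\big[2hs^2+(8h^2-h)s-2h^2\big]+n_1\big[-s^2+(1-2h)s+4h^2+2h\big].$$

The $t$ integral replaces $s^k$ by $b_k$. By (19), the first bracket becomes $h^5(\kappa^2-2\kappa+2-2e^{-\kappa})$, and the second becomes exactly twice this. The substitution $u=\sinh(\theta/2)$ gives $n_0+2n_1=\frac12e^{\kappa/4}K_1(\kappa/4)$. Thus

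$$J_{F_+}(0)=\frac{\kappa^2-2\kappa+2-2e^{-\kappa}}{4\kappa^2}\;e^{\kappa/4}K_1(\kappa/4),\tag{22}$$

which proves Theorem 3.

### 3.6 The limits of high and low loss

**High loss.** Rescale $Z-1$ and $Y-1$ by $\kappa^{-1/2}$. We have $\kappa^{2M^2}\Omega\to L_M$ and $\kappa^{2M^2}\Omega\le L_M\det(1+\xi(Y))^M$. In the Frobenius norm,

$$\operatorname{tr}\xi(Z)\ge\frac{\|Z-1\|^2}{4(1+\|Z-1\|)} .$$

These bounds and those of Sec. 3.2 dominate the rescaled integrand of (6) for $\kappa\ge1$.

In the limit, $Z$ and $Y$ are independent Gaussian matrices, each with density proportional to $e^{-\kappa\|Z-1\|^2/8}$, and $V$ reduces to $(i/2\alpha)(Z-Y)$. So $F(Z)$ and $F(Y)$ are circular Gaussian variables of variance $\varsigma^2=m/(\pi\alpha)$. This gives

$$J_F(z)\sim\frac{e^{-\rho}}{\pi\varsigma^2}\,\frac{\langle|z-F(Y)|\rangle}{2\alpha}.$$

The mean of the Rice distribution is $\langle|z-F(Y)|\rangle=\frac12\sqrt\pi\,\varsigma\,\mathcal L(\rho)$, and (10) follows.

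**Low loss.** On $Z_{12}=0$ we have $S=\operatorname{diag}(s_1,s_2)$, and (18) gives

$$|S'_{12}|=\frac{(1-|s_1|^2)(1-|s_2|^2)\,|C_{12}|}{2\alpha\,|\det(1+S^\dagger C)|}.$$

By (17) and (20), for every $\alpha$,

$$J_{12}(0)=\frac{\kappa^{13}}{1152\pi^5}\int\frac{|C_{12}|\,|\det(1+S^\dagger C)|}{\det(1-CC^\dagger)}\,e^{-\frac\kappa2\operatorname{tr}\xi_C}\,\Omega\,d\mu(C)\prod_k\frac{|1-s_k|\,e^{-\kappa\xi_{s_k}/2}}{(1-|s_k|^2)^3}\,d^2s_k.\tag{23}$$

Write $C=\Theta\operatorname{diag}(\sigma_1,\sigma_2)\Theta^T$, and let $x_1,x_2$ be the eigenvalues of $\xi_C$. Then $d\mu(C)$ is $\frac{\pi^3}2|x_1-x_2|\,dx_1dx_2$ on the positive quadrant, times normalized Haar measure for $\Theta$. The phases of the $s_k$ can be removed from the determinant by absorbing them into $\Theta$.

Rescale $x_k$ and $\xi_{s_k}$ by $1/\kappa$ and let $\kappa\to0$. The angular factors are bounded, so dominated convergence applies. In the limit $|s_k|\to1$ and $C\in{\rm COE}(2)$, and the integral splits into three parts.

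1. Each $s_k$ integral is asymptotic to $(4\pi/\kappa^2)(4/\pi)=16/\kappa^2$.

2. Since $\int\omega\,dt=1/1400$, the radial integral over $C$ is asymptotic to
$$\frac{\pi^3}{2800}\iint|x_1-x_2|(x_1x_2)^3e^{-\kappa(x_1+x_2)/2}dx_1dx_2=\frac{\pi^3}{2800}\cdot\frac{315}4\Big(\frac2\kappa\Big)^9=\frac{72\pi^3}{5\kappa^9}.$$

3. The eigenphases of COE(2) have density $|e^{i\theta_1}-e^{i\theta_2}|/16\pi$. The average of $|C_{12}|$ over the eigenvectors is $|e^{i\theta_1}-e^{i\theta_2}|/\pi$. The integrals of $|1+e^{i\theta}|$ and $|1+e^{i\theta}|\cos\theta$ over a period are $8$ and $8/3$. Hence
$$\langle|C_{12}||\det(1+C)|\rangle=\frac{2\,[\,8^2-(8/3)^2\,]}{16\pi^2}=\frac{64}{9\pi^2}.$$

Inserting these in (23) gives $J_{12}(0)\to1024/(45\pi^4)$. This completes the proof of Theorem 4.

## 4. Discussion

We first compare with Eq. (1) at high loss, where it was meant to apply. There $\mathcal P(z^{\rm peak})/\mathcal P(z)=e^\rho$, and Eq. (10) confirms the scaling with $\sqrt\alpha\,\Delta/\epsilon$. The constant is not the same for all elements, however. At the peak, Eq. (1) is too large by $\sqrt{\pi/2}\approx1.25$ for a diagonal element and by $\sqrt\pi\approx1.77$ for an off-diagonal one.

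The dependence on the target also changes. The curve moves faster when it is far from its mean, because $V$ contains a term proportional to $Z-1$. This shortens the interval by the factor $\mathcal L(\rho)$, which is about $2.4$ at $\rho=4$ and grows like $2\sqrt{\rho/\pi}$. These corrections are of the size of the residual variation reported in Ref. [2], although we have not fitted those data.

At low loss the three observables behave differently:

| Observable and target | $\epsilon\Lambda/\Delta$ as $\alpha\to0$ | $\epsilon\Lambda/\Delta$ as $\alpha\to\infty$ |
|---|---|---|
| $Z_{11}$ at $z=1$ | $\sqrt2/(\pi\sqrt\alpha)$ | $2\sqrt{2\alpha}$ |
| $Z_{12}$ at $z=0$ | $45\pi^4/2048$ | $2\sqrt\alpha$ |
| EP of one type | $3/2$ | $2\sqrt{2\alpha}$ |

The limit $\epsilon\to0$ is taken first in each entry.

For the off-diagonal element at its peak, Eq. (1) predicts an interval that vanishes with the loss, whereas the exact interval tends to a constant. The collapse of $\Lambda/(\sqrt\alpha\,\Delta)$ seen in Ref. [2] therefore cannot continue to arbitrarily small $\alpha$.

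For the matched impedance the interval is not monotonic. Equation (8) exceeds its high-loss form by the factor $\kappa/(\kappa-1+e^{-\kappa})$, which is about $1.015$ at $\alpha=5.5$ and $1.58$ at $\alpha=0.2$. It has a minimum of about $2\Delta/\epsilon$ near $\alpha=0.17$. At a fixed mode spacing, this is the loss at which a frequency sweep meets an accurate match most often.

The low-loss value of the EP law can be checked independently. Without loss the two types of EP merge into a diabolic point [4], and the two-port scattering matrix belongs to COE(2). Its entry $S_{11}$ has density $1/2\pi$ at zero. There the weight $\frac12(1+|S_{12}|^2)$ of Sec. 3.5 equals one, and the speed is $\frac12|\tau_1-\tau_2|$, where the $\tau_k$ are the proper delay times.

By Ref. [12], with $\Delta=1$, the variables $g_k=\pi/\tau_k$ are independent of $S$ and have density proportional to $|g_1-g_2|\,g_1g_2\,e^{-g_1-g_2}$. This gives $\langle|\tau_1-\tau_2|\rangle=4\pi/3$ and hence $J=1/3$, which is the limit of (22) as $\kappa\to0$. At the other extreme, (8) and (9) both reduce to the Gaussian value (10).

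## 5. Conclusions

We have derived the mean recurrence interval of the RCM impedance exactly, at every loss. The result covers diagonal elements, off-diagonal elements and exceptional points. It replaces the scaling estimate of Ref. [2] and answers the question on exceptional points raised there for two-port reciprocal systems. Equations (8) and (9) contain no adjustable constant and can be tested on existing ensembles with known $\alpha$ and $\Delta$.

The closed forms give the leading term in $\epsilon$, while finite tolerance requires the integral (5). For the off-diagonal element at intermediate loss, our answer is an explicit ten-dimensional integral that we have not reduced to closed form. The full distribution of the intervals, nonreciprocal systems, and exceptional points of the unnormalized impedance with unequal antennas are not treated here.

## Appendix A: Table of Parameters

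| Symbol | Definition | Relation to other parameters |
|---|---|---|
| $\Delta$ | Mean mode spacing | |
| $\alpha$, $\kappa$ | Loss parameter and its rescaled form | $\kappa=4\pi\alpha$ |
| $Z$, $S$ | Normalized impedance and scattering matrices | $S=(Z-1)(Z+1)^{-1}$ |
| $Y$, $C$ | Auxiliary matrices that encode the derivative | Eqs. (4), (18) |
| $F$, $z$, $\epsilon$ | Observable, target and tolerance | |
| $\Lambda$ | Mean recurrence interval | Eq. (5) |
| $J_F$ | Mean curve length per unit area and per mode spacing | $\Lambda\simeq\Delta/(2\epsilon J_F)$ |

## Appendix B: Random Coupling Model as a Limit of the Circular Ensemble

Write the eigenvalues of $U_0$ as $e^{-2\pi i\lambda_j/N}$, with $-N/2\le\lambda_j<N/2$. The eigenvectors form an independent Haar orthogonal matrix. Their first $M$ components can therefore be represented as $(N\Gamma)^{-1/2}W_j$, where $\Gamma=N^{-1}\sum_jW_jW_j^T\to1$. Then

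$$Z_N(f)=\Gamma^{-1/2}\Big[\sum_jW_jW_j^T\,a_N(\lambda_j)\Big]\Gamma^{-1/2},\qquad a_N(\lambda)=\frac iN\cot\frac{\pi(f-\lambda+i\alpha)}N .$$

The points $\lambda_j$ converge locally to the GOE bulk process [21]. So the terms with $|\lambda_j|\le L$, together with their derivatives, converge in law to the corresponding terms of (2).

It remains to bound the other terms uniformly in $N$. At $f=0$ and $|\lambda|>L$,

$$a_N(\lambda)=O(|\lambda|^{-1}),\qquad a_N(\lambda)+a_N(-\lambda)=O(\lambda^{-2}),\qquad\partial_fa_N(\lambda)=O(\lambda^{-2}).$$

The mean of the tail is thus $O(1/L)$. The Gaussian weights contribute at most $2\int_{|\lambda|>L}|a_N|^2d\lambda=O(1/L)$ to the variance of each entry. The positions contribute at most the same amount, by Parseval's identity and the COE bound $\langle|\operatorname{tr}U_0^k|^2\rangle\le2N$ for $k\ne0$ [22].

The derivative is treated in the same way. The same estimates hold for (2), since the GOE form factor is bounded, and they show that its symmetric partial sums converge in mean square. Letting $N\to\infty$ and then $L\to\infty$ proves the convergence used in Sec. 3.2. Finally, $\sum_n|W_n|^2/(1+\zeta_n^2)$ is finite almost surely, so the differentiated series converges locally uniformly and $Z(f)$ is analytic.
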